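\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defn*}{Definition}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\hP}{\hat{P}}
\newcommand{\hL}{\hat{L}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\mf}{\mathfrak}
\newcommand{\In}{\subseteq}
\DeclareMathOperator{\supp}{supp}

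\begin{document}

\title[Torus orbifolds and complete intersections]{Torus orbifolds, complete intersections and rational ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{55P62, 57S12, 13F55}
\keywords{torus orbifold, rationally elliptic, complete intersection, face ring}

\begin{abstract}
A short proof is given of the theorem of Galaz-Garc\'ia, Kerin, Radeschi and Wiemeler that every simply-connected, rationally-elliptic torus orbifold has the equivariant rational homotopy type of a linear torus quotient of a product of spheres. The combinatorial classification of orbit spaces, on which the earlier proofs depend, is replaced by a count of degrees in the equivariant cohomology ring, which is a multigraded complete intersection. The corresponding theorem for manifolds with slice-maximal torus actions is recovered as well.
\end{abstract}

\maketitle

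\section{Introduction}

A \emph{torus orbifold} is a pair $(\orb,T)$, where $\orb$ is a closed, connected, oriented orbifold of dimension $2n\geq 2$ and $T$ is an $n$-torus acting on $\orb$ smoothly, effectively and with at least one fixed point. Compact simplicial toric varieties are examples, as are even-dimensional spheres with their linear actions. The general theory may be found in \cite{BP,DKS,MP}.

A simply-connected space is \emph{rationally elliptic} if its rational cohomology and its rational homotopy both have finite total dimension. Wiemeler \cite{Wi} classified, up to homeomorphism, the rationally-elliptic torus manifolds whose integral cohomology vanishes in odd degrees. Galaz-Garc\'ia, Kerin, Radeschi and Wiemeler \cite{GGKRW} then removed the integral hypothesis and allowed orbifolds, at the price of working up to the following equivalence. Two $T$-spaces $X$ and $Y$ are \emph{$T$-equivariantly rationally homotopy equivalent} if there are isomorphisms between the minimal models of $X$ and $Y$, and between those of the Borel constructions $X_T$ and $Y_T$, for which the induced square
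\[
\xymatrix{
H^*_T(Y;\Q) \ar[r]^{\cong} \ar[d] & H^*_T(X;\Q) \ar[d] \\
H^*(Y;\Q) \ar[r]^{\cong} & H^*(X;\Q)
}
\]
commutes. The purpose of this article is to give a simpler proof of their main theorem.

\begin{theorem}[\cite{GGKRW}]
\label{T:A}
Every simply-connected, rationally-elliptic torus orbifold $(\orb,T)$ is $T$-equivariantly rationally homotopy equivalent to a quotient $\hP/\hL$ with an effective, linear $T$ action, where $\hP$ is a product of spheres of dimension at least three and $\hL$ is a torus acting linearly and almost freely on $\hP$. The rank of $\hL$ is the number of odd-dimensional factors of $\hP$. When $\orb$ is a manifold, the action of $\hL$ is free, so that $\hP/\hL$ is also a manifold.
\end{theorem}

Here an action on $\hP/\hL$ is called linear if it is induced by a linear action on $\hP$ of a torus containing $\hL$.

The known proofs pass through the combinatorics of $\orb/T$. Since ellipticity is inherited by fixed-point components, each two-dimensional face has at most four vertices. Once certain quotients of cubes have been excluded, it must be deduced that $\orb/T$ has the face poset of a product of simplices and suspended simplices. In \cite{GGKRW}, this last step relies on the long induction in \cite[Prop.~4.5]{Wi}. A considerably shorter argument, which appears to be the simplest so far, was found by Goertsches and Wiemeler \cite[Sec.~8]{GW}. They list the possible three-dimensional faces and use the list to cover the GKM-graph by the graph of such a product.

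None of these steps is needed below. Ellipticity is used only to see that $H^*_T(\orb;\Q)$ is evenly graded and a complete intersection. This ring has an $\NN^m$-grading, where $m$ is the number of facets. Its Hilbert series shows that the degrees of the relations, minus the degrees of the generators not coming from facets, add up to $(1,\dots,1)$. On the other hand, each such generator requires a relation of at least twice its degree. These two facts force the facets to split into disjoint blocks with one relation each, and every block is the equivariant cohomology of a sphere.

Several ingredients are taken from earlier work. The ring $H_T^*(\orb;\Q)$ is the face ring of a simplicial poset in the sense of Stanley \cite{St}; see Masuda and Panov \cite{MP} and, for orbifolds, \cite{DKS}. Its multigrading is well known \cite{LP,Ya}, and the properties required are derived below from GKM-theory \cite{CS,GKM}. When the ring is generated in degree two, the conclusion amounts to the familiar fact that a Stanley--Reisner ring is a complete intersection only if the minimal non-faces are disjoint. For the role of these conditions in the ellipticity of moment-angle complexes and toric varieties, see \cite{BBCG,BMM}. The matching of generators with relations is a multigraded version of an argument of Friedlander and Halperin \cite{FH}, and the models $\hP/\hL$ are the moment-angle quotients \cite{BP,DJ} already used in \cite{GGKRW,Wi}. What seems to be new is the degree count in Theorem~\ref{T:ring}, which deals with the generators of higher degree. Unlike the combinatorial method, it gives no direct information about non-negative curvature.

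The same argument yields the second classification theorem of \cite{GGKRW}.

\begin{defn*}
A smooth, effective action of a torus $G$ on a closed, connected, orientable manifold $M$ is \emph{slice maximal} if $2\dim G=\dim M+\ell$, where $\ell$ is the least dimension of an orbit.
\end{defn*}

\begin{theorem}[\cite{GGKRW}]
\label{T:B}
Every closed, simply-connected, rationally-elliptic manifold with a slice-maximal action of a torus $G$ is $G$-equivariantly rationally homotopy equivalent to a quotient $\hP/\hL$ with an effective, linear $G$ action, where $\hP$ is a product of spheres of dimension at least three and $\hL$ is a torus acting linearly and freely on $\hP$.
\end{theorem}

Section~\ref{S:Review} states the standard results to be used. In Section~\ref{S:Torus}, the facets of a torus orbifold are introduced, and in Section~\ref{S:Grading} they are used to grade its equivariant cohomology. Section~\ref{S:Classification} contains the degree count and the proof of Theorem~\ref{T:A}. Theorem~\ref{T:B} is deduced in Section~\ref{S:Slice}. No result of \cite{GGKRW}, \cite{GW} or \cite{Wi} is used in the proofs. The terminology of rational homotopy theory is that of \cite{FHT}.

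\section{Review of standard results}
\label{S:Review}

From now on, cohomology has rational coefficients, and topological conditions on an orbifold refer to its underlying space. For a torus $G$, write $\mf g=\pi_1(G)\otimes\Q$. Elements of $\pi_1(G)$ are regarded as homomorphisms $S^1\to G$, and $H^*(BG)$ as the ring of polynomial functions on $\mf g$, with the linear forms in degree two.

\subsection*{Torus actions on orbifolds}

Let a torus $G$ act smoothly and effectively on a closed, connected orbifold $X$, equipped with an invariant metric. By the slice theorem \cite{HS,LT}, each $p\in X$ has a $G_p$-invariant neighbourhood which is a ball about the origin in $V/\Gamma$. Here $V$ is a Euclidean space, $\Gamma\In\OO(V)$ is the finite local group, and $G_p$ acts as $\tilde G_p/\Gamma$ for a compact group $\tilde G_p\In\OO(V)$ in which $\Gamma$ is normal. If $H\In G_p$ is a subtorus and $\tilde H$ is the identity component of its pre-image in $\tilde G_p$, then $(V/\Gamma)^H=V^{\tilde H}/\Gamma$, since a connected group preserving a finite set fixes it pointwise. Hence each component of $X^H$ is a closed orbifold.

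Moreover, $X$ is a finite $G$-CW complex, by Illman's theorem \cite{Il} applied to the orthonormal frame bundle. In particular, there are finitely many isotropy groups and $\chi(X)=\chi(X^G)$. If $X$ is simply connected, then so is its quotient by any subtorus $L\In G$ \cite[Cor.~II.6.3]{Br}. If $L$ acts almost freely, then pull-back is an isomorphism
\begin{equation}
\label{E:quotient}
H^*_{G/L}(X/L)\cong H^*_G(X),
\end{equation}
as the fibres of the map between the Borel constructions are rationally acyclic.

\begin{thm}[Chang--Skjelbred {\cite[Lemma~2.3]{CS}}]
\label{T:CS}
If $H_G^*(X)$ is a free $H^*(BG)$-module, then the restriction $H^*_G(X)\to H^*_G(X^G)$ is injective. Its image is the intersection of the images of the maps $H^*_G(X^K)\to H^*_G(X^G)$, where $K\In G$ runs through the subtori of codimension one.
\end{thm}

\subsection*{Complete intersections}

A \emph{complete intersection} will mean the quotient of a polynomial ring over $\Q$, on finitely many variables of positive even degree, by a regular sequence of homogeneous elements of positive degree.

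\begin{thm}[Halperin \cite{Ha}, {\cite[Props.~32.10, 32.16]{FHT}}]
\label{T:Halperin}
If $X$ is simply connected and rationally elliptic with $\chi(X)>0$, then $H^*(X)$ vanishes in odd degrees and is a complete intersection.
\end{thm}

\begin{thm}[{\cite[Thms.~2.3.3, 2.3.4]{BH}}]
\label{T:CI}
Let $A$ be a finitely generated, commutative, evenly graded algebra with $A^0=\Q$.
\begin{enumerate}
\item If the quotient of $A$ by a regular sequence of homogeneous elements of positive degree is a complete intersection, then so is $A$.
\item If $A$ is a complete intersection, then, for any finite set of homogeneous algebra generators of positive degree, every minimal homogeneous generating set of the ideal of relations is a regular sequence.
\end{enumerate}
\end{thm}

The statements in \cite{BH} concern local rings, and are applied here to the localization at the ideal $A^{>0}$.

\section{Torus orbifolds and their facets}
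\label{S:Torus}

In Sections~\ref{S:Torus}--\ref{S:Classification}, $(\orb,T)$ denotes a simply-connected, rationally-elliptic torus orbifold of dimension $2n$, and $A=H_T^*(\orb)$.

\begin{lem}
\label{L:local}
Each $p\in\orb^T$ has a neighbourhood which is a ball in $\CC^n/\Gamma$, where $\Gamma\In\U(1)^n$ is the local group and $T=\U(1)^n/\Gamma$ acts coordinatewise. In particular, $\orb^T$ is finite.
\end{lem}

\begin{proof}
The identity component of $\tilde T_p$ is an $n$-torus in $\SO(2n)$, hence is conjugate to the maximal torus $\U(1)^n$. Being connected, it centralizes the finite normal subgroup $\Gamma$. As $\orb$ is oriented, $\Gamma\In\SO(2n)$, and a maximal torus of $\SO(2n)$ is its own centralizer.
\end{proof}

\begin{lem}
\label{L:CI}
The algebra $A$ is a complete intersection, and $A\cong H^*(BT)\otimes H^*(\orb)$ as graded $H^*(BT)$-modules.
\end{lem}

\begin{proof}
Since $\chi(\orb)=|\orb^T|>0$, Theorem~\ref{T:Halperin} applies. The spectral sequence of $\orb\to\orb_T\to BT$ is then concentrated in even degrees and collapses, which gives the second claim. Thus a basis of $H^2(BT)$ is a regular sequence in $A$ with quotient $H^*(\orb)$, and Theorem~\ref{T:CI}(a) gives the first.
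\end{proof}

The images in $T$ of the factors of $\U(1)^n$ will be called the \emph{coordinate circles} at $p$. They are the only circles in $T$ whose fixed-point sets have codimension two at $p$.

\begin{defn}
A \emph{facet} of $\orb$ is a codimension-two component of the fixed-point set of a circle in $T$ which meets $\orb^T$. Denote the facets by $F_1,\dots,F_m$ and the circle fixing $F_i$ by $S_i$. A \emph{label} of $F_i$ is any non-zero element $\lambda_i\in\pi_1(S_i)\In\mf t$.
\end{defn}

Fix labels $\lambda_1,\dots,\lambda_m$, let $[m]=\{1,\dots,m\}$ and, for $p\in\orb^T$, put
\[
I_p=\{i\in[m]\mid p\in F_i\}.
\]
By Lemma~\ref{L:local}, the $S_i$ with $i\in I_p$ are precisely the $n$ coordinate circles at $p$. Consequently, $\{\lambda_i\}_{i\in I_p}$ is a basis of $\mf t$.

\section{Edges, labels and the multigrading}
\label{S:Grading}

By Lemma~\ref{L:CI} and Theorem~\ref{T:CS}, a class $f\in A$ may be identified with the tuple $(f_p)_{p\in\orb^T}$ of its restrictions $f_p\in H^*(BT)$. An \emph{edge} is a component $E$ of $\orb^K$, for a subtorus $K\In T$ of codimension one, which contains at least two points of $\orb^T$. Put $I_E=\{i\in[m]\mid E\In F_i\}$. The next lemma is the usual GKM description of $A$.

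\begin{lem}
\label{L:GKM}
A tuple $(f_p)$ belongs to $A$ if and only if, whenever $p$ and $q$ lie on an edge $E$, the polynomials $f_p$ and $f_q$ agree on the span of $\{\lambda_i\}_{i\in I_E}$.
\end{lem}

\begin{proof}
In Theorem~\ref{T:CS}, a component of $\orb^K$ with at most one $T$-fixed point imposes no condition. Consider, therefore, an edge $E\In\orb^K$ and distinct fixed points $p,q\in E$. By Lemma~\ref{L:local}, $E$ is a complex coordinate axis near $p$, and $K$ is generated by the other $n-1$ coordinate circles at $p$. Being connected, $E$ lies in the $n-1$ corresponding facets, and it does not lie in the remaining facet through $p$. Hence $\{\lambda_i\}_{i\in I_E}$ spans $\mf k$.

The circle $T/K$ acts on the closed two-orbifold $E$ with isolated fixed points. By the slice theorem, $E/T$ is a compact, connected one-manifold whose boundary consists of the non-principal orbits, so it is an interval with endpoints $p$ and $q$. Thus $E\setminus\{q\}$ and $E\setminus\{p\}$ deformation retract equivariantly onto $p$ and $q$, and their intersection onto an orbit whose isotropy group has identity component $K$. By Mayer--Vietoris, the image of $H_T^*(E)$ consists of the pairs $(f_p,f_q)$ which agree in $H^*(BK)$.
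\end{proof}

Introduce variables $v_1,\dots,v_m$, and write each $f_p$ in the coordinates given by the labels at $p$, that is, as the polynomial $f_p\big(\sum_{i\in I_p}v_i\lambda_i\big)$. In this way,
\[
A\In\prod_{p\in\orb^T}\Q[v_i\mid i\in I_p].
\]
The ring on the right is $\NN^m$-graded, with $\deg v_i$ the $i$-th unit vector $\epsilon_i$. Multidegree $a$ corresponds to cohomological degree $2(a_1+\dots+a_m)$. Write $v^a=\prod_i v_i^{a_i}$ and $\supp a=\{i\mid a_i>0\}$. Subsets of $[m]$ will be identified with their indicator vectors.

\begin{prop}
\label{P:grading}
The algebra $A$ is an $\NN^m$-graded subalgebra, $A=\bigoplus_a A_a$, and it contains the tuple $x_i$ whose entry at $p$ is $v_i$ if $p\in F_i$, and $0$ otherwise. Furthermore:
\begin{enumerate}
\item If $a_i>0$, multiplication by $x_i$ is an isomorphism $A_a\to A_{a+\epsilon_i}$.
\item Each $f\in H^2_T(\orb)$ equals $\sum_i f_{p_i}(\lambda_i)\,x_i$, for any choice of fixed points $p_i\in F_i$. In particular, $A_{\epsilon_i}=\Q\,x_i$.
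\item For $I\In[m]$, the product $x^I=\prod_{i\in I}x_i$ is non-zero if and only if $I\In I_p$ for some $p\in\orb^T$.
\end{enumerate}
\end{prop}

\begin{proof}
In these coordinates, the condition in Lemma~\ref{L:GKM} says that $v^a$ has the same coefficient in $f_p$ and $f_q$ whenever $\supp a\In I_E$. This is a separate condition on each multidegree, so $A$ is graded. Explicitly, $A_a$ consists of the tuples $(c_p\,v^a)_p$, with $c_p\in\Q$, such that
\begin{itemize}
\item $c_p=0$ unless $\supp a\In I_p$, and
\item $c_p=c_q$ whenever $p$ and $q$ lie on an edge $E$ with $\supp a\In I_E$.
\end{itemize}
The tuple $x_i$ satisfies these conditions for $a=\epsilon_i$. As they depend only on $\supp a$, part (a) follows. Part (c) is immediate from the definition of the $x_i$.

For (b), let $p\in F_i$ be a fixed point. The number $f_p(\lambda_i)$ is determined by the restriction of $f$ to $\{p\}\times BS_i\In F_i\times BS_i$, so it is independent of $p$, because $F_i$ is connected. Both sides of the asserted identity therefore restrict to $\sum_{i\in I_p}f_p(\lambda_i)v_i$ at every $p\in\orb^T$.
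\end{proof}

\section{The equivariant classification}
\label{S:Classification}

The following theorem takes the place of the classification of face posets.

\begin{thm}
\label{T:ring}
There is a partition of $[m]$ into sets $B_1,\dots,B_{m-n}$ and $C_1,\dots,C_s$, with $s\geq0$ and each set having at least two elements, such that
\[
A=\Q[x_1,\dots,x_m,y_1,\dots,y_s]\Big/\big(x^{B_1},\dots,x^{B_{m-n}},\ y_1^2-x^{2C_1},\dots,y_s^2-x^{2C_s}\big),
\]
where $y_j$ has multidegree $C_j$.
\end{thm}

\begin{proof}
By Proposition~\ref{P:grading}(a), $A$ is generated as a $\Q[x_1,\dots,x_m]$-module by the finite-dimensional spaces $A_I$, $I\In[m]$. Extend $x_1,\dots,x_m$ to a minimal set of algebra generators by multihomogeneous elements $y_1,\dots,y_s$. The multidegree of $y_j$ is then a subset $C_j\In[m]$, and $|C_j|\geq2$ by Proposition~\ref{P:grading}(b). Let $\rho_1,\dots,\rho_r$ be a minimal set of multihomogeneous relations, of multidegrees $d_1,\dots,d_r$. No $\rho_k$ has a constant or linear term. By Lemma~\ref{L:CI} and Theorem~\ref{T:CI}(b), the $\rho_k$ form a regular sequence. As $A$ has Krull dimension $n$, it follows that $r-s=m-n$.

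\medskip
\noindent\emph{Step 1: The sum of the degrees.} Proposition~\ref{P:grading}(a) shows that the Hilbert series of $A$ is
\[
\sum_{a\in\NN^m}\dim A_a\;t^a=\sum_{I\In[m]}\dim A_I\prod_{i\in I}\frac{t_i}{1-t_i}=\frac{h(t_1,\dots,t_m)}{\prod_i(1-t_i)},
\]
where $h$ is a polynomial of degree at most one in each variable. Setting every $t_i$ equal to $u$ and using Lemma~\ref{L:CI}, one obtains
\[
h(u,\dots,u)=(1-u)^{m-n}\sum_{k=0}^n\dim H^{2k}(\orb)\,u^k.
\]
This has degree $m$, since $H^{2n}(\orb)\neq0$. Hence $t_1\cdots t_m$ occurs in $h$, and $h$ has degree exactly one in each variable. On the other hand, computing the Hilbert series from the regular sequence gives
\[
h(t)\prod_{j=1}^s(1-t^{C_j})=\prod_{k=1}^r(1-t^{d_k}).
\]
A comparison of the degrees in each variable yields
\begin{equation}
\label{E:sum}
\sum_{k=1}^r d_k-\sum_{j=1}^s C_j=(1,\dots,1).
\end{equation}

\medskip
\noindent\emph{Step 2: A relation for each $y_j$.} Suppose that exactly $g\geq1$ of the $y_j$ have multidegree $C$, and set all the other generators, including the $x_i$, equal to zero. The resulting quotient of $A$ is finite dimensional, because $A$ is a finite $\Q[x_1,\dots,x_m]$-module. By Krull's height theorem, at least $g$ of the $\rho_k$ must remain non-zero as polynomials in the $g$ surviving variables. Each of these relations has multidegree $\nu C$ for some integer $\nu\geq2$. Since $C=\supp(\nu C)$, different sets $C$ give rise to different relations. After renumbering, it may thus be assumed that, for each $j\leq s$, the relation $\rho_j$ is one of those found for $C=C_j$, so that $d_j=\nu_jC_j$ with $\nu_j\geq2$.

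\medskip
\noindent\emph{Step 3: The form of the relations.} Equation \eqref{E:sum} now reads
\[
\sum_{j=1}^s(\nu_j-1)\,C_j+\sum_{k=1}^{m-n}d_{s+k}=(1,\dots,1),
\]
and every summand is a non-zero element of $\NN^m$. Therefore each $\nu_j$ equals $2$, each $d_{s+k}$ is a subset $B_k\In[m]$, and the sets $B_k$ and $C_j$ partition $[m]$.

The only monomial in the generators having multidegree $B_k$ is $x^{B_k}$. Hence $\rho_{s+k}=x^{B_k}$ up to a scalar, and $|B_k|\geq2$ as there are no linear relations. The only monomials of multidegree $2C_j$ are $y_j^2$, $y_jx^{C_j}$ and $x^{2C_j}$, and $y_j^2$ occurs in $\rho_j$ by Step~2. After completing the square, $\rho_j=y_j^2-\gamma_jx^{2C_j}$ for some $\gamma_j\in\Q$. The new $y_j$ is still a minimal generator, hence non-zero, so its entry at some fixed point $p$ is $c\,v^{C_j}$ with $c\in\Q\setminus\{0\}$. Evaluating the relation at $p$ gives $\gamma_j=c^2$, and it remains only to replace $y_j$ by $y_j/c$.
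\end{proof}

Given this partition, let $\hP$ be the product of unit spheres
\[
\hP=\prod_{k=1}^{m-n}\sph\big(\CC^{B_k}\big)\times\prod_{j=1}^s\sph\big(\CC^{C_j}\oplus\RR\big).
\]
The factors have dimensions $2|B_k|-1\geq3$ and $2|C_j|\geq4$. The torus $T^m=(S^1)^m$ acts linearly on $\hP$ through the $m$ complex coordinates. For $I\In[m]$, denote the corresponding coordinate subtorus by $T^I$.

\begin{lem}
\label{L:spheres}
The action of $T^m$ on $\hP$ has the following properties:
\begin{enumerate}
\item There is an isomorphism $H^*_{T^m}(\hP)\cong A$ taking the standard basis of $H^2(BT^m)$ to $x_1,\dots,x_m$.
\item There is a free orbit, and every isotropy group is contained in $T^{I_p}$ for some $p\in\orb^T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By the Gysin sequence, the $T^B$-equivariant cohomology of $\sph(\CC^B)$ is $\Q[x_i\mid i\in B]/(x^B)$. By Mayer--Vietoris for the two hemispheres, the $T^C$-equivariant cohomology of $\sph(\CC^C\oplus\RR)$ is then the ring of pairs in $\Q[x_i\mid i\in C]$ which are congruent modulo $x^C$. This ring is a free module on $1$ and $y=(x^C,-x^C)$, and $y^2=x^{2C}$. Now apply the K\"unneth formula and Theorem~\ref{T:ring}.

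(b) The isotropy group of a point is $T^I$, where $I$ indexes its vanishing complex coordinates. The set $I$ can be empty, and it never contains any $B_k$. Thus $x^I\neq0$ by Theorem~\ref{T:ring}, and $I\In I_p$ for some $p$ by Proposition~\ref{P:grading}(c).
\end{proof}

The passage from cohomology to rational homotopy is formulated so as to serve for both Theorem~\ref{T:A} and Theorem~\ref{T:B}.

\begin{prop}
\label{P:model}
Let a torus $G$ act smoothly and effectively on a closed, simply-connected orbifold $X$, and let $\mu:T^m\to G$ be a homomorphism with components $\mu_1,\dots,\mu_m\in\pi_1(G)$. Suppose that $\hL=(\ker\mu)^o$ acts almost freely on $\hP$, and that there is an isomorphism of graded algebras $H_G^*(X)\cong A$ under which every $\theta\in H^2(BG)$ maps to $\sum_i\theta(\mu_i)x_i$. Then $G\cong T^m/\hL$, this torus acts effectively on $\hP/\hL$, and $X$ is $G$-equivariantly rationally homotopy equivalent to $\hP/\hL$.
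\end{prop}

\begin{proof}
As $H^1(X)=0$, the map $H^2(BG)\to H^2_G(X)$ is injective. Hence the $\mu_i$ span $\mf g$, and $T^m/\hL$ is a torus of the same rank as $G$. Fix an isomorphism between the two. The resulting linear action of $G$ on the simply-connected orbifold $\hP/\hL$ has a free orbit, so it is effective.

By \eqref{E:quotient} and Lemma~\ref{L:spheres}(a), $H^*_G(\hP/\hL)\cong H^*_{T^m}(\hP)\cong A$. This isomorphism carries $H^2(BG)$ onto the space $W$ of those linear forms $\sum_i c_ix_i$ which vanish on the Lie algebra of $\hL$. But $W$ is also the image of $\mu^*$. Thus, for both $Y=X$ and $Y=\hP/\hL$, there is an isomorphism $H^*(Y_G)\cong A$ taking $H^2(BG)$ isomorphically onto $W$.

Let $\rho_1,\dots,\rho_r$ be the relations in Theorem~\ref{T:ring}. Since they form a regular sequence, the Sullivan algebra
\[
\mathcal M=\Q[x_1,\dots,x_m,y_1,\dots,y_s]\otimes\wedge(z_1,\dots,z_r),\qquad dz_k=\rho_k,
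\]
has cohomology $A$. Send the $x_i$ and $y_j$ to representing cocycles in $A_{PL}(Y_G)$, and each $z_k$ to a primitive of the image of $\rho_k$. This defines a quasi-isomorphism $\mathcal M\to A_{PL}(Y_G)$. Up to homotopy, $Y\to Y_G$ is the principal $G$-bundle $Y\times EG\to Y_G$, whose rational Chern classes form a basis of $W$. By \cite[Sec.~15]{FHT}, it is therefore modelled by the inclusion
\[
\mathcal M\longrightarrow\mathcal M\otimes\wedge(u_1,\dots,u_{\dim G}),
\]
where the $u_i$ have degree one and the $du_i$ form any fixed basis of $W$. This morphism is the same for both choices of $Y$. It provides the two isomorphisms of minimal models, as well as the commutative square in cohomology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Choose each label $\lambda_i$ to be a generator of $\pi_1(S_i)$, and let $\lambda:T^m\to T$ be the homomorphism with these components. For $p\in\orb^T$, the restriction of $\lambda$ to $T^{I_p}$ maps the factors isomorphically onto the coordinate circles at $p$. By Lemma~\ref{L:local}, this restriction has finite kernel, and it is an isomorphism if the local group at $p$ is trivial. Lemma~\ref{L:spheres}(b) now shows that $\hL=(\ker\lambda)^o$ acts almost freely on $\hP$, and freely if $\orb$ is a manifold. Its rank is $m-n$, the number of odd-dimensional factors of $\hP$.

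Finally, a class $\theta\in H^2(BT)$ restricts to $\theta$ at every fixed point, so its image in $A$ is $\sum_i\theta(\lambda_i)x_i$ by Proposition~\ref{P:grading}(b). Proposition~\ref{P:model}, with $X=\orb$, $G=T$ and $\mu=\lambda$, completes the proof.
\end{proof}

\begin{rem}
The notion of equivalence in \cite{GGKRW} does not require the isomorphism in equivariant cohomology to be $H^*(BT)$-linear. The one constructed above is linear up to an automorphism of $H^*(BT)$. If $\orb$ is a manifold, then $\lambda$ splits and $\ker\lambda$ is connected. The identification $T^m/\hL\cong T$ may then be taken to be the one induced by $\lambda$, and the isomorphism becomes $H^*(BT)$-linear.
\end{rem}

\section{Application to slice-maximal actions}
\label{S:Slice}

For a slice-maximal action, it suffices to pass to a torus orbifold, lift its labels and apply Proposition~\ref{P:model} once more.

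\begin{proof}[Proof of Theorem~\ref{T:B}]
Let $M$ be the manifold, let $\ell$ be the least dimension of an orbit and put $n=\dim G-\ell$, so that $\dim M=2n+\ell$. If $n=0$, then $M$ is a single simply-connected orbit, hence a point. Assume that $n\geq1$.

There are finitely many isotropy groups, all of dimension at most $n$, so a generic $\ell$-dimensional subtorus $K\In G$ acts almost freely. The quotient $\orb=M/K$ is a closed, orientable, simply-connected $2n$-orbifold. The $n$-torus $T=G/K$ acts effectively on it, since $G$ has a free orbit in $M$, and the fixed points are the images of the $\ell$-dimensional orbits. As $M_K\to\orb$ is a rational homotopy equivalence, $\orb$ is rationally elliptic. Thus the previous sections apply to $(\orb,T)$.

Let $M_i\In M$ be the pre-image of the facet $F_i$. It is connected, because $F_i$ and $K$ are. For $z\in M_i$, the group $G_z$ is a finite cover of the isotropy group of the image of $z$, so it contains exactly one circle covering $S_i$. Only finitely many circles arise in this way, and their fixed-point sets in $M_i$ are closed and pairwise disjoint. Hence a single such circle $\tilde S_i$ fixes all of $M_i$. Let $\mu_i$ generate $\pi_1(\tilde S_i)$, let $\mu:T^m\to G$ have components $\mu_i$, and take as label $\lambda_i$ the image of $\mu_i$ in $\pi_1(S_i)$.

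Suppose that $z\in M$ lies over $p\in\orb^T$. The $n$-torus $G_z^o$ acts faithfully on the $2n$-dimensional normal space to $G(z)=K(z)$, hence as $\U(1)^n$ on $\CC^n$. This normal space gives the chart of $\orb$ at $p$, so the $\tilde S_i$ with $i\in I_p$ are the factors of $\U(1)^n$. Therefore $\mu$ is injective on $T^{I_p}$ and, by Lemma~\ref{L:spheres}(b), $\hL=(\ker\mu)^o$ acts freely on $\hP$.

By \eqref{E:quotient}, $H^*_G(M)\cong A$. Let $f\in A$ correspond to the image of $\theta\in H^2(BG)$. Restricting both classes to the $\tilde S_i$-equivariant cohomology of $z$ gives $f_p(\lambda_i)=\theta(\mu_i)$ for $i\in I_p$. Hence $f=\sum_i\theta(\mu_i)x_i$ by Proposition~\ref{P:grading}(b), and Proposition~\ref{P:model} applies with $X=M$.
\end{proof}

\end{document}
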